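\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cz}{Calder\'on--Zygmund}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Bergman-type operators and hat functions]{Bergman-type singular integral operators and Carleson measures: a short proof by hat functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $T1$ theorem of Volberg and Wick for Bergman-type singular integral operators, and of their characterization of Carleson measures for the Besov--Sobolev spaces of the ball. Averages over dyadic cubes are replaced by averages against hat functions. No random lattices are then needed, and no cubes are classified as good, bad, transit or terminal. It is enough to test on one lattice, and the operator need not be bounded a priori.
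\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix $m>0$ and $0<\tau\le1$. A function $k(x,y)$, defined for distinct points of a set $X\subset\R^d$, is a \cz\ kernel of order $m$ on $X$ if $|k(x,y)|\le C_{CZ}|x-y|^{-m}$ and
\begin{equation}\label{cz}
|k(x,y)-k(x',y)|+|k(y,x)-k(y,x')|\le C_{CZ}\frac{|x-x'|^\tau}{|x-y|^{m+\tau}}
\end{equation}
whenever $|x-x'|\le\frac12|x-y|$. Thanks to the size bound, it is enough to know \eqref{cz} with any smaller constant in place of $\frac12$.

Such kernels are usually paired with measures satisfying $\mu(B(x,r))\le r^m$. Volberg and Wick \cite{VW} allow this to fail inside an open set $H$, provided that the kernel is of \emph{Bergman type}:
\begin{equation}\label{berg}
|k(x,y)|\le\frac1{\max(h(x),h(y))^m},\qquad h(x):=\dist(x,\R^d\setminus H).
\end{equation}

A \emph{step function} is a finite linear combination of characteristic functions of standard dyadic cubes. By an \emph{operator with kernel $k$} we mean a linear map $T$ from step functions to $L^2(\mu)$ such that, for each such cube $Q$,
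\[
T\chi_Q(x)=\int_Qk(x,y)\,d\mu(y)\quad\text{for $\mu$-a.e. $x$ with }\dist(x,Q)>0 .
\]
We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and for the operator norm on this space.

\begin{theorem}[Main Result 1]\label{main}
Let $\mu$ be a finite measure on $\R^d$ with compact support $X$, and let $H$ be an open set containing every ball with $\mu(B(x,r))>r^m$. Let $k$ be a \cz\ kernel of order $m$ on $X$ that satisfies \eqref{berg}. Let $T$ and $T^*$ be operators with kernels $k(x,y)$ and $k(y,x)$ such that
\begin{equation}\label{T1}
\|T\chi_Q\|^2\le A\,\mu(Q),\qquad\|T^*\chi_Q\|^2\le A\,\mu(Q)
\end{equation}
for all standard dyadic cubes $Q$. Then
\[
\|Tf\|\le C(A,C_{CZ},m,d,\tau)\,\|f\|
\]
for every step function $f$.
\end{theorem}

Step functions are dense in $L^2(\mu)$, so this contains the main theorem of \cite{VW}, where $T$ is bounded a priori and \eqref{T1} is assumed for all cubes.

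The theorem was designed for the Besov--Sobolev spaces $B_2^\sigma$ on the unit ball $\B$ of $\C^d$. Up to an equivalent norm, $B_2^\sigma$ is the Hilbert space with reproducing kernel $k_w(z)=(1-\bar w\cdot z)^{-2\sigma}$; see \cite{ARS}. A measure $\mu$ is \emph{Carleson} for this space if $B_2^\sigma$ embeds continuously in $L^2(\mu)$. The quasi-metric $\Delta$ and its lattices are defined in Section \ref{s:app}.

\begin{theorem}[Carleson measures for $B_2^\sigma$]\label{carl}
Let $\sigma>0$, let $\mu$ be a finite positive measure on $\B$, and put $Tf(z)=\int\re k_w(z)f(w)\,d\mu(w)$. Fix a lattice of $\Delta$-cubes. The following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ is a Carleson measure for $B_2^\sigma$;
\item[(b)] $T$ is bounded on $L^2(\mu)$;
\item[(c)] for some $C$, one has $\|T\chi_Q\|^2\le C\mu(Q)$ for every cube $Q$ of the lattice, and $\mu(B_\Delta(x,r))\le Cr^{2\sigma}$ for every $\Delta$-ball not contained in $\B$.
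\end{itemize}
\end{theorem}

This too is due to Volberg and Wick, who test on a family of lattices. The range $\sigma\le\frac12$ had been settled in \cite{ARS,Tch}.

The proof in \cite{VW} follows Nazarov, Treil and Volberg \cite{NTV1,NTV2}. It uses two random lattices, good and bad cubes, and a martingale stopped at terminal cubes. Hyt\"onen and Martikainen \cite{HM} recovered the application to the ball by constructing random cubes in metric spaces. For $H=\emptyset$ there are shorter proofs, by Volberg \cite{V2} and by Grau de la Herr\'an and Hyt\"onen \cite{GH}. Both represent $T$ as an average of dyadic operators over a random lattice, with goodness inserted by an independence argument. Tolsa \cite{To} avoids random lattices, by building an approximation of the identity adapted to the geometry of $\mu$.

Goodness is needed because two neighboring cubes may have no small common ancestor. We use instead the hat functions of linear interpolation, which do not depend on $\mu$. They satisfy a refinement equation with nonnegative coefficients, so the $\mu$-averages against them obey the same variance identity as a martingale. And because they overlap, neighboring hats \emph{always} have a common ancestor of comparable size and definite weight; see \eqref{anc}. After one truncation, which removes $H$, the theorem reduces to a single square function estimate. Its proof quotes nothing but Doob's $L^2$ inequality, and the same argument covers the ball.

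The closest earlier proof is \cite{GH}. Our three sums correspond to the terms there, and comparing averages through a common ancestor is the counterpart of their $k$-goodness. Telescoping the bilinear form goes back to \cite{Fi,BCR}. Auscher and Hyt\"onen \cite{AH} view splines as averages of random cubes, and use them for doubling measures. The truncation is a form of the suppressed kernels of Nazarov, Treil and Volberg (see \cite{V1}), and it leads to the upper doubling kernel estimate of \cite{HM}. Taking the coefficient of the paraproduct from an ancestor, the Whitney argument for its Carleson condition, and the absorption of a small multiple of $\|T\|$ all have precedents in \cite{NTV1,NTV2,VW}. What we add is the use of hat averages for a non-doubling measure, which lets these devices work without randomization.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the constants in the hypotheses. The pairing $(f,g)=\int fg\,d\mu$ is bilinear.

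\section{Applications of the Main Theorem: Proof of Theorem \ref{carl}}\label{s:app}

\subsection{A metric version}
Let $Y$ be a set with a distance function $\Delta$, some positive power of which makes $Y$ a compact doubling metric space. (Doubling means that each ball is covered by boundedly many balls of half the radius.)

\begin{defi}\label{lat}
A \emph{lattice} on a Borel set $X\subset Y$ is a sequence $(\D_n)_{n\in\Z}$ of finite Borel partitions of $X$, with $\D_n$ refining $\D_{n+1}$, such that the members of $\D_n$ have diameter at most $2^n$ and every ball of radius $2^n$ meets a bounded number of them. The members of the partitions are called \emph{cubes}.
\end{defi}

Any system of dyadic cubes for $\Delta$, such as those of \cite{HK}, becomes a lattice once its generations are renumbered and repeated as needed. Kernels, step functions and operators are defined as before, with $\Delta$ in place of the Euclidean distance.

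\begin{theorem}[Main Result 2]\label{metric}
Let $\mu$ be a finite measure on a Borel set $X\subset Y$ with a lattice. Let $H\subset Y$ contain every ball with $x\in X$ and $\mu(B_\Delta(x,r))>Kr^m$. Let $k$ be a \cz\ kernel of order $m$ on $X$ that satisfies \eqref{berg} with $h(x)=\dist_\Delta(x,Y\setminus H)$. If \eqref{T1} holds for the cubes of the lattice, then $\|Tf\|\lesssim\|f\|$ for all step functions $f$.
\end{theorem}

The proof is in Section \ref{s:met}.

\subsection{The kernel of the ball}
Take $Y=\{z\in\C^d:\frac12\le|z|\le2\}$ and
\[
\Delta(s\xi,t\zeta)=|s-t|+|1-\bar\zeta\cdot\xi|,\qquad|\xi|=|\zeta|=1 .
\]
On the sphere $|1-\bar\zeta\cdot\xi|^{1/2}$ is a metric for which surface measure is doubling \cite[\S5.1]{Ru}. Hence $\Delta^{1/2}$ is a doubling metric on $Y$. A lattice of $\Delta$-cubes is a lattice on $Y$.

Put $X=H=Y\cap\B$, so that $h(z)=1-|z|$. Let $z=s\xi$, $z'=s'\xi'$ and $w=t\zeta$ lie in $X$, and put $u=1-\bar w\cdot z$. Then
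\[
|u|\ge1-st\ge\max(h(z),h(w))\ge|s-t|,\qquad|1-\bar\zeta\cdot\xi|\le|u|+1-st\le2|u| ,
\]
so $\Delta(z,w)\le3|u|$. Since $|\xi-\zeta|^2\le2|1-\bar\zeta\cdot\xi|$, we also have
\begin{align*}
|\bar w\cdot(z-z')|&\le|s-s'|+|\bar\xi\cdot(\xi-\xi')|+|\zeta-\xi||\xi-\xi'|\\
&\le\Delta(z,z')+2\sqrt{\Delta(z,z')\Delta(z,w)} .
\end{align*}
This is less than $|u|/2$ when $\Delta(z,z')\le\Delta(z,w)/400$. By the mean value theorem, the symmetric kernel $\re k_w(z)$ is therefore a \cz\ kernel on $X$ with $m=2\sigma$ and $\tau=\frac12$, and it satisfies \eqref{berg}. These estimates are known; see \cite{Tch}.

\subsection{Proof of Theorem \ref{carl}}
We recall from \cite{ARS} why (a) and (b) are equivalent. If the embedding $E$ is bounded, then $Tf=\re(EE^*f)$ for real $f$, and (b) follows. Conversely, let $f\in L^2(\mu)$ be real with compact support in $\B$. The function $F=\int k_wf(w)\,d\mu(w)$ satisfies $\|F\|_{B_2^\sigma}^2=(Tf,f)$, and $\langle G,F\rangle_{B_2^\sigma}=(G,f)$ for all $G\in B_2^\sigma$. So (b) gives $|(G,f)|\le\|T\|^{1/2}\|G\|_{B_2^\sigma}\|f\|$, which is (a).

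The first condition in (c) is immediate from (b). For the second, suppose that $B_\Delta(x,r)$ contains a point $t\zeta$ with $t\ge1$. If $r<1$, put $w=(1-r)\zeta$. Then $|1-\bar w\cdot z|\le5r$ on $B_\Delta(x,r)\cap\B$, while $\|k_w\|^2_{B_2^\sigma}\le r^{-2\sigma}$. Applying (a) to $k_w$ gives the bound. If $r\ge1$, apply (a) to the function $1$.

Finally assume (c). Theorem \ref{metric} applies to $\mu|_X$ and bounds the corresponding operator on step functions. For fixed $z$ the kernel is bounded in $w$, so Fatou's lemma extends the bound to $L^2(\mu|_X)$. Thus $\mu|_X$ is a Carleson measure. The rest of $\mu$ is finite and lives on $\{|z|<\frac12\}$, where point evaluations are uniformly bounded. This proves (a). \qed

\section{The Beginning of the Proof of Theorem \ref{main}: Removing the Set $H$}\label{s:red}

From now on $|\cdot|$ is the maximum norm of $\R^d$, and $B(x,r)$ is the open ball of this norm. Until the end of Section \ref{s:diag} we assume only the following. The measure $\mu$ is finite and lives on a bounded Borel set $X\subset\R^d$ with a lattice $(\D_n)$, as in Definition \ref{lat}. The kernel satisfies \eqref{cz}, and \eqref{T1} holds for the cubes of the lattice. Lastly, there is a $1$-Lipschitz function $h:X\to[0,\infty)$ such that, for $x\ne y$ in $X$ and $r>0$,
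\begin{equation}\label{stand}
\mu(B(x,r))\lesssim(r+h(x))^m,\qquad|k(x,y)|\lesssim\big(|x-y|+h(x)+h(y)\big)^{-m}.
\end{equation}
All this holds in Theorem \ref{main}. Indeed, a ball centered at $x$ of radius greater than $h(x)$ is not contained in $H$, and the change of norm affects only constants. (If $H$ is the whole space, then $k=0$ and a large constant serves as $h$.)

Fix $n\in\Z$. Put $\eps=2^n$, $\delta=h+3\eps$, and
\[
s(x,y)=\frac{\delta(x)+\delta(y)}{|x-y|},\qquad\eta=\min\big(1,(3-s)_+\big),\qquad\tilde k=\eta k ,
\]
with $\eta=\tilde k=0$ on the diagonal. Since $\delta$ is $1$-Lipschitz,
\begin{equation}\label{eta}
\begin{aligned}
\eta(x,y)\ne0&\ \Longrightarrow\ \delta(x)+\delta(y)<3|x-y|,\\
\eta(x,y)\ne1&\ \Longrightarrow\ |x-y|<2\min(\delta(x),\delta(y)).
\end{aligned}
\end{equation}
In particular $\tilde k$ is bounded, so the integral operator $\widetilde T$ with this kernel is bounded on $L^2(\mu)$.

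\begin{lemma}\label{trunc}
The following hold, with constants independent of $n$.
\begin{itemize}
\item[(1)] $\|Tf-\widetilde Tf\|\lesssim\|f\|$ if $f$ is constant on the cubes of $\D_n$.
\item[(2)] $\|\widetilde T\chi_Q\|^2\lesssim\mu(Q)$ for every cube $Q$ of the lattice.
\item[(3)] If $|x-x'|\le\frac12|x-y|$, then
\begin{equation}\label{smooth}
|\tilde k(x,y)-\tilde k(x',y)|\lesssim\Big(\frac{|x-x'|}{|x-y|}\Big)^\tau\frac1{(|x-y|+\delta(x))^m}.
\end{equation}
\end{itemize}
The same is true for $T^*$ and the kernel $\tilde k(y,x)$.
\end{lemma}

\begin{proof}
(1) For $Q\in\D_n$ let $Q'=\{x\in X:\dist(x,Q)\le\eps\}$. These sets have bounded overlap, and $\eta=0$ on $Q'\times Q$. So for $f=\sum_Qc_Q\chi_Q$,
\[
Tf-\widetilde Tf=\sum_Qc_Q\chi_{Q'}T\chi_Q+\int L(\cdot,y)f(y)\,d\mu(y),
\]
where $L(x,y)=(1-\eta(x,y))k(x,y)\chi_{X\setminus Q'}(x)$ for $y\in Q$. The sum has norm $\lesssim\|f\|$ by \eqref{T1}. Where $L\neq0$ we have $\eps<|x-y|<2\min(\delta(x),\delta(y))$, and hence $|L(x,y)|\lesssim\max(\delta(x),\delta(y))^{-m}$. Since $\mu(B(x,2\delta(x)))\lesssim\delta(x)^m$, the integrals of $|L|$ in either variable are $\lesssim1$. Schur's test finishes the estimate.

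(2) If $Q$ is a union of cubes of $\D_n$, use (1) and \eqref{T1}. Otherwise $Q$ has diameter at most $\eps$, so $\mu(Q)\lesssim\delta(y)^m$ for all $y\in Q$. By \eqref{eta} we have $|\tilde k(x,y)|\lesssim(|x-y|+\delta(y))^{-m}$. Summing over dyadic annuli gives $\|\tilde k(\cdot,y)\|^2\lesssim\delta(y)^{-m}$. Therefore
\[
\|\widetilde T\chi_Q\|\lesssim\int_Q\delta(y)^{-m/2}\,d\mu(y)\lesssim\mu(Q)^{1/2}.
\]

(3) We may assume that $\eta(x,y)$ or $\eta(x',y)$ is nonzero. Then \eqref{eta} gives $\delta(y)\lesssim|x-y|$, and so $\delta(x)\lesssim|x-y|$. Consequently
\[
|\eta(x,y)-\eta(x',y)|\le|s(x,y)-s(x',y)|\le(1+s(x,y))\frac{|x-x'|}{|x'-y|}\lesssim\frac{|x-x'|}{|x-y|}.
\]
Combine this with \eqref{cz} and the size bound for $k$.

The assumptions are symmetric in $T$ and $T^*$, which gives the last claim.
\end{proof}

Every step function is constant on the cubes of some $\D_n$. By (1), it remains to show that $\|\widetilde T\|\lesssim1$. We drop the tilde. Thus $T$ is now a bounded integral operator and $T^*$ is its transpose. Both satisfy \eqref{T1} and \eqref{smooth}, and
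\begin{equation}\label{growth}
\mu(B(x,r))\lesssim(r+\delta(x))^m,\qquad x\in X,\ r>0 .
\end{equation}

\section{Littlewood--Paley Decomposition with Respect to Hat Functions}

\subsection{Nodes and hats}
The points of $\N_j=2^j\Z^d$ are the \emph{nodes of level $j$}. Nodes of different levels are regarded as different. For $a\in\N_j$ put $\ell(a)=2^j$ and
\[
\vf_a(x)=\prod_{\nu=1}^d\Big(1-\frac{|x_\nu-a_\nu|}{\ell(a)}\Big)_+ .
\]
This function vanishes outside $B(a,\ell(a))$ and is Lipschitz with constant $d/\ell(a)$. On each dyadic cube of side at most $\ell(a)$ it is affine in each variable, so it equals its own interpolant on any finer grid. This gives the second of the identities
\begin{equation}\label{ref}
\sum_{a\in\N_i}\vf_a=1,\qquad\vf_c=\sum_{a\in\N_i}\vf_c(a)\,\vf_a\quad(c\in\N_j,\ i\le j).
\end{equation}

For $b\in\N_j$ and $n\ge1$, let $b^n$ be a node of level $j+n$ nearest to $b$. Then $|b-b^n|\le2^{n-1}\ell(b)$, and therefore
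\begin{equation}\label{anc}
\vf_{b^n}(x)\ge4^{-d}\qquad\text{whenever }|x-b|\le2^{n-2}\ell(b).
\end{equation}
This inequality, valid for every node, takes the place of goodness.

\subsection{Averages and variances}
Put
\[
\mu_a=\int\vf_a\,d\mu,\qquad f_a=\frac1{\mu_a}\int f\vf_a\,d\mu,\qquad S_jf=\sum_{a\in\N_j}f_a\vf_a ,
\]
with $f_a=0$ if $\mu_a=0$. For $c\in\N_j$ and $n\ge1$ define
\[
V_n(c,f)=\Big(\sum_{a\in\N_{j-n}}\vf_c(a)\,\mu_a\,|f_a-f_c|^2\Big)^{1/2},\qquad[f]_c=V_1(c,f).
\]
Note that $[\,\cdot\,]_c$ is a seminorm.

\begin{lemma}\label{LP}
For $f,g\in L^2(\mu)$ we have $S_jf\to f$ in $L^2(\mu)$ as $j\to-\infty$, and
\begin{gather}
\sum_{j\in\Z}\sum_{c\in\N_j}V_n(c,f)^2\le n\|f\|^2,\label{sq}\\
|(f,S_{j-1}g-S_jg)|\le\sum_{b\in\N_j}[f]_b\,[g]_b,\label{cov}\\
[f]_b^2\le\int|f-\gamma|^2\vf_b\,d\mu\qquad\text{for every constant }\gamma.\label{loc}
\end{gather}
\end{lemma}

\begin{proof}
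Let $E_j=\sum_{a\in\N_j}\mu_a|f_a|^2$. Jensen's inequality gives $\|S_jf\|^2\le E_j\le\|f\|^2$. If $f\in C_c(\R^d)$, then $S_jf\to f$ uniformly on the support of $\mu$. The convergence in $L^2(\mu)$ follows by density.

Let $i<j$ and $c\in\N_j$, with $\mu_c>0$. By \eqref{ref}, the numbers $\vf_c(a)\mu_a/\mu_c$, $a\in\N_i$, are probability weights under which $f_a$ has mean $f_c$. Expanding the covariance and summing over $c$, we get
\[
\sum_{c\in\N_j}\sum_{a\in\N_i}\vf_c(a)\mu_a(f_a-f_c)(g_a-g_c)
=\sum_{a\in\N_i}\mu_af_ag_a-\sum_{c\in\N_j}\mu_cf_cg_c .
\]
The right side equals $(f,S_ig-S_jg)$, so Cauchy--Schwarz gives \eqref{cov}. Taking $g=\bar f$ gives $\sum_{c\in\N_j}V_n(c,f)^2=E_{j-n}-E_j$, which telescopes to \eqref{sq}. Finally, the mean minimizes the mean square deviation, so $[f]_b^2\le\sum_a\vf_b(a)\mu_a|f_a-\gamma|^2$. Jensen's inequality and \eqref{ref} now give \eqref{loc}.
\end{proof}

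The next proof is Rota's argument \cite{Ro}.

\begin{lemma}\label{max}
The function $Mf=\sup_jS_j|f|$ satisfies $\|Mf\|\le2\|f\|$.
\end{lemma}

\begin{proof}
Assume that $f\ge0$, normalize $\mu(X)=1$, and fix integers $p<q$. On $X\times\N_p\times\dots\times\N_q$ consider the probability measure
\[
d\mu(x)\,\vf_{a_p}(x)\,\vf_{a_{p+1}}(a_p)\cdots\vf_{a_q}(a_{q-1}).
\]
By \eqref{ref}, summing out $a_p,\dots,a_{j-1}$ leaves the same expression with $j$ in place of $p$. Hence
\[
f_{a_j}=\mathbb E[f(x)\mid a_j,\dots,a_q],\qquad S_jf(x)=\mathbb E[f_{a_j}\mid x].
\]
The first identity says that $f_{a_q},\dots,f_{a_p}$ is a martingale, so Doob's inequality gives $\mathbb E\max_jf_{a_j}^2\le4\|f\|^2$. By the second, $\|\max_{p\le j\le q}S_jf\|^2$ has the same bound. Let $p\to-\infty$ and $q\to\infty$.
\end{proof}

\subsection{Splitting into three sums}
Let $\Lambda$ be the least constant such that
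\[
\|T\vf_a\|\le\Lambda\mu_a^{1/2},\qquad\|T^*\vf_a\|\le\Lambda\mu_a^{1/2}\qquad\text{for all nodes }a .
\]
Clearly $\Lambda\le\|T\|<\infty$. Fix $J$ with $X\subset B(0,2^J)$. From now on $b$ runs over the nodes of level at most $J$ with $\mu_b>0$, and $j$ denotes the level of $b$. We will prove that, for $e=0$ and $e=1$,
\begin{equation}\label{key}
\Big(\sum_b[TS_{j-e}f]_b^2\Big)^{1/2}\lesssim(1+\Lambda)\|f\|.
\end{equation}
By symmetry the same will hold for $T^*$.

Let us see what this gives. Since $S_if\to f$ and $S_ig\to g$ as $i\to-\infty$,
\[
(Tf,g)=(TS_Jf,S_Jg)+\sum_{j\le J}\Big\{(TS_{j-1}f,S_{j-1}g-S_jg)+(T^*S_jg,S_{j-1}f-S_jf)\Big\}.
\]
At most $3^d$ nodes of level $J$ have $\mu_a>0$, so
\[
\|TS_Jf\|\le\Lambda\sum_{a\in\N_J}\mu_a^{1/2}|f_a|\lesssim\Lambda\|f\| .
\]
To the series apply \eqref{cov} and Cauchy--Schwarz, and then \eqref{sq} and \eqref{key}. The result is
\begin{equation}\label{almost}
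\|T\|\lesssim1+\Lambda .
\end{equation}

To prove \eqref{key}, put $\hat b=b^6$ and write
\[
S_{j-e}f=f_{\hat b}+\sum_{a\in\N_{j-e}}(f_a-f_{\hat b})\vf_a .
\]
Let $A_6(b)$ be the set of $a\in\N_{j-e}$ with $|a-b|\le16\ell(b)$. For $n\ge7$, let $A_n(b)$ be the set of those with $2^{n-3}\ell(b)<|a-b|\le2^{n-2}\ell(b)$. By \eqref{anc},
\begin{equation}\label{An}
\vf_{b^n}(a)\ge4^{-d}\qquad(a\in A_n(b),\ n\ge6).
\end{equation}
Put
\[
I_n(b)=\sum_{a\in A_n(b)}|f_a-f_{\hat b}|\,[T\vf_a]_b .
\]
By Minkowski's inequality, the left side of \eqref{key} is at most $\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{gather*}
\Sigma_1=\Big(\sum_bI_6(b)^2\Big)^{1/2},\qquad\Sigma_2=\sum_{n\ge7}\Big(\sum_bI_n(b)^2\Big)^{1/2},\\
\Sigma_3=\Big(\sum_b|f_{\hat b}|^2\,[T1]_b^2\Big)^{1/2}.
\end{gather*}

\medskip
\noindent{\bf Plan of the proof.} The smoothness of the kernel controls the long range part $\Sigma_2$. The paraproduct $\Sigma_3$ is handled by a Carleson measure estimate. The diagonal part $\Sigma_1$ produces $\Lambda$, which we bound last.

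\section{The Long Range Part: Estimate of $\Sigma_2$}

\begin{lemma}
For $n\ge7$ we have $\sum_bI_n(b)^2\lesssim n2^{-2n\tau}\|f\|^2$. Hence $\Sigma_2\lesssim\|f\|$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(b)$ and $c=b^n$. By \eqref{ref} and \eqref{anc}, $\mu_c\ge4^{-d}\mu_b>0$. Let $a\in A_n(b)$, and take points $x,x'\in B(b,\ell)$ and $y\in B(a,\ell)$ of $X$. Then $|x-x'|<2\ell$ and $|x-y|\ge2^{n-4}\ell\ge8\ell$. By \eqref{growth},
\[
\mu_c\le\mu(B(x,2^{n+1}\ell))\lesssim(|x-y|+\delta(x))^m .
\]
So \eqref{smooth} gives $|T\vf_a(x)-T\vf_a(x')|\lesssim2^{-n\tau}\mu_a/\mu_c$, and \eqref{loc} gives
\[
[T\vf_a]_b\lesssim2^{-n\tau}\mu_b^{1/2}\mu_a/\mu_c .
\]
Using \eqref{An} and then Cauchy--Schwarz, we obtain
\begin{align*}
2^{n\tau}I_n(b)&\lesssim\mu_b^{1/2}\sum_{a\in\N_{j-e}}\frac{\vf_c(a)\mu_a}{\mu_c}\big(|f_a-f_c|+|f_c-f_{\hat b}|\big)\\
&\le\Big(\frac{\mu_b}{\mu_c}\Big)^{1/2}V_{n+e}(c,f)+\mu_b^{1/2}|f_b-f_c|+\mu_b^{1/2}|f_b-f_{\hat b}| .
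\end{align*}
Since $\vf_{b^n}(b)\ge4^{-d}$, every node $c$ satisfies
\[
\sum_{b:\,b^n=c}\mu_b\le4^d\mu_c,\qquad\sum_{b:\,b^n=c}\mu_b|f_b-f_c|^2\le4^dV_n(c,f)^2 .
\]
The same holds with $6$ in place of $n$. Squaring and summing over $b$, we conclude from \eqref{sq} that
\[
2^{2n\tau}\sum_bI_n(b)^2\lesssim\sum_c\big(V_{n+e}(c,f)^2+V_n(c,f)^2+V_6(c,f)^2\big)\lesssim n\|f\|^2 .\qedhere
\]
\end{proof}

\section{The Paraproduct: Estimate of $\Sigma_3$}

\begin{lemma}\label{open}
For every bounded open set $\Omega\subset\R^d$,
\[
\sum_{b:\,B(b,16\ell(b))\subset\Omega}[T1]_b^2\lesssim\mu(\Omega).
\]
\end{lemma}

\begin{proof}
We first show that, for every node $c$, with $\ell=\ell(c)=2^i$ and $B=B(c,2\ell)$,
\begin{equation}\label{box}
\sum_{b:\,B(b,\ell(b))\subset B}[T1]_b^2\lesssim\mu(B(c,11\ell)).
\end{equation}
Let $U$ be the union of the cubes of $\D_i$ that meet $B(c,10\ell)$. There are boundedly many of them, so \eqref{T1} gives $\|T\chi_U\|^2\lesssim\mu(U)\le\mu(B(c,11\ell))$. If $x,x'\in B\cap X$, then \eqref{smooth} and \eqref{growth}, applied on dyadic annuli around $x$, give
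\[
|T\chi_{X\setminus U}(x)-T\chi_{X\setminus U}(x')|\lesssim\sum_{n\ge0}2^{-n\tau}\lesssim1 .
\]
Hence there is a constant $\gamma$ for which $u=\chi_B(T1-\gamma)$ satisfies $\|u\|^2\lesssim\mu(B(c,11\ell))$. By \eqref{loc}, $[T1]_b=[u]_b$ for the nodes in \eqref{box}. So \eqref{box} follows from \eqref{sq}.

Now let $\rho(x)=\dist(x,\R^d\setminus\Omega)$. If $B(b,16\ell(b))\subset\Omega$, choose $i$ with $16\cdot2^i\le\rho(b)<32\cdot2^i$, and let $c$ be a node of level $i$ nearest to $b$. Then $\ell(c)\ge\ell(b)$, so $B(b,\ell(b))\subset B(c,2\ell(c))$. Moreover
\[
4\ell(c)<\rho<44\ell(c)\qquad\text{on }B(c,11\ell(c)).
\]
As $c$ runs over the distinct nodes obtained in this way, the balls $B(c,11\ell(c))$ therefore lie in $\Omega$ and have bounded overlap. Sum \eqref{box} over these $c$.
\end{proof}

For $t>0$, let $\Omega_t$ be the union of the balls $B(b,16\ell(b))$ over all $b$ with $|f_{\hat b}|>t$. It is bounded and open. On such a ball, \eqref{anc} gives $Mf\ge\vf_{\hat b}|f_{\hat b}|>4^{-d}t$. By Lemmas \ref{open} and \ref{max},
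\[
\Sigma_3^2=\int_0^\infty2t\sum_{b:\,|f_{\hat b}|>t}[T1]_b^2\,dt\lesssim\int_0^\infty t\,\mu(\Omega_t)\,dt\lesssim\|Mf\|^2\lesssim\|f\|^2 .
\]

\section{The Diagonal Part: Estimate of $\Sigma_1$ and End of the Proof}\label{s:diag}

By \eqref{loc}, $[T\vf_a]_b\le\|T\vf_a\|\le\Lambda\mu_a^{1/2}$. The set $A_6(b)$ has boundedly many elements, so \eqref{An} gives
\[
I_6(b)\le\Lambda\sum_{a\in A_6(b)}\mu_a^{1/2}|f_a-f_{\hat b}|\lesssim\Lambda V_{6+e}(\hat b,f).
\]
Each node equals $\hat b$ for boundedly many $b$. Hence $\Sigma_1\lesssim\Lambda\|f\|$ by \eqref{sq}. This proves \eqref{key}, and with it \eqref{almost}.

\begin{lemma}
For every $n\ge1$ we have $\Lambda\lesssim2^{nd/2}+2^{-n/2}\|T\|$.
\end{lemma}

\begin{proof}
Let $a\in\N_j$. For $Q\in\D_{j-n}$ put $c_Q=\inf_Q\vf_a$, and let $\psi=\sum_Qc_Q\chi_Q$. On $X$ we have $0\le\vf_a-\psi\le\min(\vf_a,d2^{-n})$, so $\|\vf_a-\psi\|^2\le d2^{-n}\mu_a$. The number of nonzero $c_Q$ is $\lesssim2^{nd}$. By \eqref{T1} and Cauchy--Schwarz,
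\[
\|T\psi\|\lesssim\sum_Qc_Q\,\mu(Q)^{1/2}\lesssim2^{nd/2}\|\psi\|\le2^{nd/2}\mu_a^{1/2}.
\]
Now use $\|T\vf_a\|\le\|T\psi\|+\|T\|\,\|\vf_a-\psi\|$, and argue in the same way for $T^*$.
\end{proof}

Together with \eqref{almost}, this gives $\|T\|\le C2^{nd/2}+C2^{-n/2}\|T\|$, with $C$ independent of $n$. Choose $n$ with $C2^{-n/2}\le\frac12$. Since $\|T\|<\infty$, we get $\|T\|\lesssim1$. Theorem \ref{main} is proved, under the assumptions of Section \ref{s:red}. \qed

\section{The Proof of Theorem \ref{metric}}\label{s:met}

Assouad's theorem \cite{As} states that if $(Y,\varrho)$ is a doubling metric space and $0<\theta<1$, then $(Y,\varrho^\theta)$ has a bi-Lipschitz embedding in some $\R^D$. Hence there are an integer $p\ge1$ and a map $\iota:Y\to\R^D$ with
\[
\Delta(z,w)\lesssim|\iota z-\iota w|^p\le\Delta(z,w).
\]
Transport $\mu$, $k$, $T$ and $T^*$ by $\iota$, and check the assumptions of Section \ref{s:red}.

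The partitions $\iota(\D_{pn})$, $n\in\Z$, form a lattice on $\iota(X)$, because $Y$ is doubling, and \eqref{T1} holds for its cubes. The kernel is a \cz\ kernel of order $pm$, with exponent $\min(1,p\tau)$. If $H=Y$, then $k=0$ and a large constant serves as the Lipschitz function. Otherwise take
\[
h_1(\iota z)=\dist(\iota z,\iota(Y\setminus H)),
\]
which is $1$-Lipschitz and comparable to $h(z)^{1/p}$. This gives the kernel bound in \eqref{stand}, with $pm$ in place of $m$. The preimage of $B(\iota z,r)$ lies in a $\Delta$-ball centered at $z$ of radius $C(r+h_1(\iota z))^p$. For $C$ large this radius exceeds $h(z)$, so the ball is not contained in $H$ and has measure $\lesssim(r+h_1(\iota z))^{pm}$. Thus \eqref{stand} holds, and the result of Section \ref{s:diag} applies. \qed

\section{Concluding Remarks}

The hat $\vf_a$ is the average of $\chi_P$ over all axis-parallel cubes $P$ of side $\ell(a)$ that contain $a$. So the averaging over lattices of the earlier proofs is still present. It is done once, on the test functions, before $\mu$ or $T$ enters. Cubes then appear only through the hypothesis \eqref{T1}, and this is why their shape is irrelevant and one lattice is enough.

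Like \cite{VW}, we use the testing condition in its global form, with the norm in \eqref{T1} taken over the whole space. We make no claim about versions with $BMO$ hypotheses, or about the $Tb$ theorems of \cite{NTV2,HM}.

\begin{thebibliography}{99}

\bibitem{ARS} N. Arcozzi, R. Rochberg and E. Sawyer, \emph{Carleson measures for the Drury--Arveson Hardy space and other Besov--Sobolev spaces on complex balls}, Adv. Math. \textbf{218} (2008), 1107--1180.

\bibitem{As} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{AH} P. Auscher and T. Hyt\"onen, \emph{Orthonormal bases of regular wavelets in spaces of homogeneous type}, Appl. Comput. Harmon. Anal. \textbf{34} (2013), 266--296.

\bibitem{BCR} G. Beylkin, R. Coifman and V. Rokhlin, \emph{Fast wavelet transforms and numerical algorithms I}, Comm. Pure Appl. Math. \textbf{44} (1991), 141--183.

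\bibitem{Fi} T. Figiel, \emph{Singular integral operators: a martingale approach}, Geometry of Banach Spaces (Strobl, 1989), London Math. Soc. Lecture Note Ser. 158, 1990, 95--110.

\bibitem{GH} A. Grau de la Herr\'an and T. Hyt\"onen, \emph{Dyadic representation and boundedness of nonhomogeneous Calder\'on--Zygmund operators with mild kernel regularity}, Michigan Math. J. \textbf{67} (2018), 757--786.

\bibitem{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem{HM} T. Hyt\"onen and H. Martikainen, \emph{Non-homogeneous $Tb$ theorem and random dyadic cubes on metric measure spaces}, J. Geom. Anal. \textbf{22} (2012), 1071--1107.

\bibitem{NTV1} F. Nazarov, S. Treil and A. Volberg, \emph{Cauchy integral and Calder\'on--Zygmund operators on nonhomogeneous spaces}, Internat. Math. Res. Notices (1997), no. 15, 703--726.

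\bibitem{NTV2} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{Ro} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. \textbf{68} (1962), 95--102.

\bibitem{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Tch} E. Tchoundja, \emph{Carleson measures for the generalized Bergman spaces via a $T(1)$-type theorem}, Ark. Mat. \textbf{46} (2008), 377--406.

\bibitem{To} X. Tolsa, \emph{Littlewood--Paley theory and the $T(1)$ theorem with non-doubling measures}, Adv. Math. \textbf{164} (2001), 57--116.

\bibitem{V1} A. Volberg, \emph{Calder\'on--Zygmund Capacities and Operators on Nonhomogeneous Spaces}, CBMS Regional Conf. Ser. in Math. 100, Amer. Math. Soc., 2003.

\bibitem{V2} A. Volberg, \emph{The proof of non-homogeneous $T1$ theorem via averaging of dyadic shifts}, arXiv:1303.0367.

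\bibitem{VW} A. Volberg and B. D. Wick, \emph{Bergman-type singular integral operators and the characterization of Carleson measures for Besov--Sobolev spaces on the complex ball}, Amer. J. Math. \textbf{134} (2012), 949--992.

\end{thebibliography}

\end{document}
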